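\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\tr}{\mathrm{tr}\,}

\title{Capacity Is Not Monotone in Channel Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider channels whose state is unknown to both terminals, and ask whether the capacity increases when the state varies more slowly. We show that it need not. For block interference channels, superadditivity is the only restriction on the dependence on the block length, up to scaling and an arbitrarily small error. Rayleigh block-fading channels with spatial correlation already realize every superadditive profile that vanishes at length one. In particular, raising the coherence time from 2 to 3 can destroy almost one third of the capacity. For reversible finite-state Markov channels, the only restriction is monotonicity under integer changes of the time scale. As a consequence, the entropy rate of a hidden reversible Markov chain is not monotone in the sampling period.
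\end{abstract}

\noindent\textit{Keywords:} block interference, coherence time, noncoherent capacity, finite-state Markov channel, entropy rate, secret sharing.

\section{Introduction}\label{s1}
It is a classical principle that memory increases capacity \cite{Wol}. In its basic form, the principle compares a channel with its memoryless version. A stronger form is commonly used for fading and interference. It says that a slower state is easier to learn, so that the capacity increases with the length of the memory.

Several studies support the stronger form. McEliece and Stark \cite{MS} introduced block interference channels, and their abstract states that the capacity is an increasing function of the memory length. Mushkin and Bar-David \cite{MB} proved monotonicity for the Gilbert--Elliott channel. Goldsmith and Varaiya \cite{GV} extended the capacity analysis to general finite-state Markov channels. For Rayleigh block fading with i.i.d.\ gains \cite{MH}, the pre-log found by Zheng and Tse \cite{ZT} is nondecreasing in the coherence time.

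However, the general argument behind the principle is interleaving, and it compares two memory lengths only when one is an integer multiple of the other. It does not order even the block lengths 2 and 3. We know of no proof or counterexample for the remaining pairs. This leaves two problems: (1) to decide whether the capacity is monotone in the memory length, and (2) if it is not, to find all restrictions on its dependence on that length.

This paper solves both problems for three standard models. The answer to (1) is negative in each of them. The answer to (2) is that interleaving gives essentially the only restrictions.

We begin with finite block interference channels. Here the state is used as the key of a secret sharing scheme, so that only complete groups of symbols carry information. A block that ends in the middle of a group wastes its last symbols.

One might expect that a linear Gaussian channel cannot behave in this way, because its transmitter can superpose signals at many power levels. We show that it can. The main step is a bound on the log-determinants of the output covariances that does not depend on the number of transmit antennas.

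Finally, we treat Markov states. A periodic state would give trivial counterexamples, so we require a reversible continuous-time chain, whose autocovariances all decay monotonically. Even then the capacity can be concentrated on the time scales that divide a prescribed one. This already happens for additive noise.

Our examples are large. Monotonicity for Rayleigh fading with i.i.d.\ gains is not decided here.

Section \ref{s2} introduces the models and summarizes the results. Section \ref{s3} collects the comparisons that do hold. Sections \ref{s4}, \ref{s5} and \ref{s6} treat the finite block, Rayleigh and Markov cases, and Section \ref{s7} concludes. Appendix \ref{a1} explains the relation with earlier work. Appendices \ref{a2} and \ref{a3} prove two lemmas.

\section{Summary of results}\label{s2}
Logarithms are natural, and $\log^+x:=\max\{\log x,0\}$. In all models, the state is independent of the input, neither terminal observes it, and there is no feedback. Given the states, the channel is memoryless.

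A sequence $a_1,\ldots,a_K\ge0$ is called \emph{superadditive} when $a_{i+j}\ge a_i+a_j$ for $i+j\le K$. Such a sequence is nondecreasing, and we put $a_0:=0$. For $t,\tau>0$, we write $t\mid\tau$ when $\tau/t$ is an integer.

\subsection{Block interference channels}
A \emph{block interference channel} consists of channels $W_s(y|x)$ and a distribution $P$ of the state $s$. It is called \emph{finite} when all three alphabets are finite. The state is constant during a block of $T$ uses and is drawn independently for each block. Thus one block is the channel $\sum_sP(s)\prod_{i=1}^TW_s(y_i|x_i)$, and the capacity per use is
\[
C_T=\frac{I_T}{T},\qquad I_T:=\sup I(X^T;Y^T).
\]
The sequence $I_T$ is superadditive. Hence
\begin{equation}\label{floor}
C_T\ge\frac{k\lfloor T/k\rfloor}{T}\,C_k .
\end{equation}
In Section \ref{s4}, we show the converse. For every superadditive $a_1,\ldots,a_K$ and every $L>0$, some finite channel has $I_T=La_T+O(1)$ for $T\le K$, where the error depends only on $K$.

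\subsection{Rayleigh block-fading channels}
With $M$ transmit antennas, $N$ receive antennas and coherence time $T$, the input is $X\in\C^{T\times M}$ and the outputs are
\begin{equation}\label{ray}
Y_n=Xh_n+Z_n\in\C^T,\qquad n=1,\ldots,N.
\end{equation}
The vectors $h_n\sim\mathcal{CN}(0,R_n)$ and $Z_n\sim\mathcal{CN}(0,I)$ are all independent. The positive definite matrices $R_n$ describe the spatial correlation and do not depend on $T$. The supremum defining $I_T$ is taken under the constraint $\E\,\tr XX^*\le T\rho$.

In Section \ref{s5}, we realize every superadditive sequence with $a_1=0$ by such channels, up to scaling and an arbitrarily small error. Therefore the constant in \eqref{floor} is optimal even for Rayleigh fading. In particular, $C_T\ge C_k$ holds for all these channels if and only if $k$ divides $T$.

\subsection{Reversible Markov channels}
A \emph{reversible Markov channel} consists of finitely many channels $W_s(y|x)$ with finite alphabets and an irreducible reversible generator $Q$ on the set of states. The state is the stationary chain generated by $Q$, and the channel is used at times $t,2t,\ldots$. A smaller period $t$ means a longer memory. Since $e^{tQ}$ is positive, the channel is indecomposable and its capacity is
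\[
C(t)=\lim_{n\to\infty}\frac1n\max I(X^n;Y^n)
\]
\cite[Section 4.6]{Gal}. The channel has \emph{additive noise} when $Y=X+Z$ in a finite abelian group $\cZ$, where the law of $Z$ depends only on the state. In this case $C(t)=\log|\cZ|-h(t)$, where $h(t)$ is the entropy rate of the noise.

Interleaving gives $C(t)\ge C(\tau)$ when $t\mid\tau$. In Section \ref{s6}, we show that every nonnegative function with this property on a finite set of periods is a capacity profile, again up to scaling and an arbitrarily small error. For additive noise, we show that $C(t)/C(\tau)$ can be arbitrarily small whenever $t\nmid\tau$.

\section{Comparisons that hold}\label{s3}
We repeatedly use the following fact. If $X_1,\ldots,X_m$ are independent, then
\begin{equation}\label{ind}
I(X_1,\ldots,X_m;Y_1,\ldots,Y_m)\ge\sum_jI(X_j;Y_j).
\end{equation}
The first lemma is the standard interleaving bound.

\begin{lemma}\label{Lint}
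Block interference channels, including \eqref{ray}, satisfy $I_{T+T'}\ge I_T+I_{T'}$. Markov channels satisfy $C(t)\ge C(kt)$ for every positive integer $k$.
\end{lemma}
\begin{proof}
Apply \eqref{ind} to independent inputs on the two parts of a block, or on the $k$ residue classes of the time index.
\end{proof}

The next two propositions explain why the familiar examples are monotone. They are not needed for the main theorems.

\begin{proposition}\label{Piid}
For a block interference channel with i.i.d.\ inputs of a fixed law, $I(X^T;Y^T)/T$ is nondecreasing in $T$.
\end{proposition}
\begin{proof}
Let $i(\alpha,\beta)$ be the mutual information between one input and the collection consisting of its output, $\alpha$ other input--output pairs and $\beta$ further outputs of the same block. It is nondecreasing in both arguments. Put $x_\alpha:=i(\alpha,T-1-\alpha)$ for $0\le\alpha<T$. The chain rule and exchangeability give $I(X^T;Y^T)=\sum_\alpha x_\alpha$. With $x_{-1}=x_T=0$, we obtain
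\[
I(X^{T+1};Y^{T+1})=\sum_{\alpha=0}^Ti(\alpha,T-\alpha)
\ge\sum_{\alpha=0}^T\frac{(T-\alpha)x_\alpha+\alpha x_{\alpha-1}}{T}
=\frac{T+1}{T}\sum_\alpha x_\alpha .\qedhere
\]
\end{proof}

\begin{proposition}\label{Ptwo}
Assume that $Q$ is a positive multiple of $\Pi-I$, where $\Pi$ is a transition matrix with identical rows. This covers every two-state chain. Then $C(t)$ is nonincreasing in $t$ for arbitrary channels $W_s$.
\end{proposition}
\begin{proof}
We may take $Q=\Pi-I$. Fix $t'<t$ and an input $X^n$. Take $m$ independent copies of $X^n$, and cut each copy independently at each of its $n-1$ gaps with probability $1-e^{t'-t}$. Send the segments at period $t'$ in rounds. Round $r$ contains the $r$-th segments of the copies that have one, in the order of the copies. The receiver uses the cuts only to reassemble the outputs.

Two consecutive segments of a copy are separated by a symbol from every other copy that was cut at all gaps. The number of such copies tends to infinity in probability. So, as $m\to\infty$, the states seen by a copy converge in law, uniformly over the copies, to the stationary chain with transition matrix
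\[
e^{t'-t}e^{t'Q}+(1-e^{t'-t})\Pi=e^{tQ}.
\]
The cuts are independent of the copies, and the mutual information given the cuts is at most the maximum over inputs of length $mn$. By \eqref{ind} and continuity, $C(t')\ge I(X^n;Y^n)/n$, where the right-hand side is evaluated at period $t$. Now maximize over $X^n$ and let $n\to\infty$.
\end{proof}

\section{Finite block interference case}\label{s4}
\begin{theorem}\label{Tfin}
For a superadditive sequence $a_1,\ldots,a_K$ and $L>0$, there is a finite block interference channel such that
\[
La_T\le I_T\le La_T+T\log(2K^3),\qquad T=1,\ldots,K.
\]
\end{theorem}
\begin{proof}
Put $q_k:=\lceil e^{La_k}\rceil$. An input is a triple $(k,w,i)$ with $1\le i\le k\le K$ and $w\in\Z_{q_k}$. For each pair $(k,w)$, the state contains an independent vector $(r_{k,w,1},\ldots,r_{k,w,k})$, uniform on the vectors in $\Z_{q_k}^k$ with sum $w$. The output is $(k,r_{k,w,i})$.

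If we send $(T,w,1),\ldots,(T,w,T)$, the sum of the received values is $w$. Hence $I_T\ge\log q_T\ge La_T$.

For the upper bound, divide the positions of an input word into classes according to the value of $(k,w)$. The \emph{pattern} of the word consists of this partition and the labels $(k,i)$ of all positions. There are at most $K^{3T}$ patterns. Call a class \emph{complete} when it contains all indices $i=1,\ldots,k$. In an incomplete class, the distinct coordinates that are read are independent and uniform, whatever $w$ is. Hence the output law is determined by the pattern and the values $w$ of the complete classes.

If the complete classes have labels $k_1,k_2,\ldots$, then $\sum_jk_j\le T$. By superadditivity, their values can be chosen in at most $\prod_jq_{k_j}\le2^Te^{La_T}$ ways. The mutual information is at most the logarithm of the number of distinct output laws, which gives the bound.
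\end{proof}

\begin{example}\label{Ex1}
Keep only the inputs with $k=2$, and take $q_2=38$. The channel has 76 inputs and 38 outputs, and $I_2\ge\log38$.

Consider three inputs. If there is no complete class, the output law depends only on which inputs coincide, which leaves 5 possibilities. Otherwise, the complete class has two or three positions. The law is then determined by $w$ and by the position of the unrelated input or of the non-repeated input, respectively. This leaves $6\cdot38$ possibilities. So $I_3\le\log233$. Since $38^3=54872>54289=233^2$, we have $C_3<C_2$.
\end{example}

\section{Rayleigh block-fading case}\label{s5}
\begin{theorem}\label{Tray}
Let $a_1,\ldots,a_K$ be superadditive with $a_1=0$, and let $\nu>0$ satisfy $N:=\lfloor\nu a_K\rfloor\ge1$. There is a constant $c_0$ with the following property. For every $\rho\ge1$, there is a channel \eqref{ray} with $N$ receive antennas and $0<R_n\le2I$ such that
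\begin{equation}\label{rayb}
\lfloor\nu a_T\rfloor\log\rho-c_0\le I_T\le(\nu a_T+2K^2)\log\rho+c_0,\qquad T=1,\ldots,K.
\end{equation}
\end{theorem}

In this section, $O(1)$ denotes a quantity bounded in terms of $K$, $(a_k)$ and $\nu$ only.

\subsection{Construction}
Put $N_k:=\lfloor\nu a_k\rfloor$. For $2\le k\le K$ and $1\le n\le N$, define
\[
z_{k,n}(\theta):=(\theta,n,n^2,\ldots,n^{k-1})^{\mathsf T}\in\C^k .
\]
For $\theta=1$, any $k$ of these vectors form a Vandermonde matrix. By continuity, there are $\delta,\sigma\in(0,1]$, depending only on $K$ and $N$, such that
\begin{equation}\label{van}
\Bigl\|\sum_{l=1}^kp_l\Bigr\|^2\ge\sigma^2\sum_{l=1}^k\|p_l\|^2
\end{equation}
whenever $n_1,\ldots,n_k$ are distinct, $|\theta_l-1|\le\delta$ and $p_l\in\C z_{k,n_l}(\theta_l)$.

Put $g:=\lceil\sqrt\rho\rceil$ and $\eta:=\delta/(2g)$, and define the grid
\[
\Theta:=\{1+\eta(\alpha+\beta\sqrt{-1}):\alpha,\beta=0,\ldots,g-1\}.
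\]
It has at least $\rho$ points, all within $\delta$ of $1$. The transmit space is the orthogonal sum
\[
\C^M:=\bigoplus_{k=2}^KH_k,\qquad H_k:=\bigoplus_{w\in\Theta^{N_k}}\C^k .
\]
So there is a group of $k$ antennas for each pair $(k,w)$. Define $F_{k,n}\subset H_k$ by
\[
F_{k,n}:=\bigoplus_{w\in\Theta^{N_k}}\C z_{k,n}(w_n)\quad(n\le N_k),\qquad F_{k,n}:=\{0\}\quad(n>N_k).
\]
Applying \eqref{van} in each group, we see that it also holds for $p_l\in F_{k,n_l}$ with distinct $n_l$. Let $\Pi_n$ be the orthogonal projection with kernel $F_n:=\bigoplus_kF_{k,n}$. The channel is given by
\[
R_n:=\Pi_n+\rho^{-1}I .
\]
Thus the gains from the group $(k,w)$ to antenna $n\le N_k$ nearly satisfy one linear relation, and this relation encodes $w_n$.

\subsection{Lower bound}
The lower bound is trivial when $N_T=0$. So let $T=k\ge2$ with $N_k\ge1$. Choose $w\in\Theta^{N_k}$ uniformly, and at time $i$ send $\sqrt\rho$ from the $i$-th antenna of the group $(k,w)$. Then $\tr XX^*=k\rho$.

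Fix $n\le N_k$, and write $\theta:=w_n$ and $z:=z_{k,n}(\theta)$. Given $w$, the vector $Y_n=(y_1,\ldots,y_k)^{\mathsf T}$ is circularly symmetric Gaussian with covariance
\[
\rho\,(I-zz^*/\|z\|^2)+2I .
\]
Hence $z^*Y_n$ has variance $2\|z\|^2=O(1)$. The variance of $y_1$ is at least $\rho/5$, because $|\theta|\le2$ and $\|z\|^2\ge|\theta|^2+1$.

Let $\hat\theta$ be the complex conjugate of $-\sum_{i\ge2}n^{i-1}y_i/y_1$. Then $|\hat\theta-\theta|=|z^*Y_n|/|y_1|$. Since $\eta\ge\delta/(4\sqrt\rho)$,
\[
\E\log\Bigl(1+\frac{|\hat\theta-\theta|}{\eta}\Bigr)
\le\E\log\Bigl(1+\frac{4|z^*Y_n|}{\delta}\Bigr)+\E\log\Bigl(1+\frac{\sqrt\rho}{|y_1|}\Bigr)=O(1).
\]
The sum of $(1+|\hat\theta-\theta'|/\eta)^{-3}$ over $\theta'\in\Theta$ is bounded by an absolute constant. Using these normalized weights as a conditional distribution of $\theta$, we obtain
\[
H(\theta|Y_n)\le3\,\E\log(1+|\hat\theta-\theta|/\eta)+O(1)=O(1).
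\]
So $I(w_n;Y_n)\ge\log\rho-O(1)$. The coordinates $w_n$ are independent, and \eqref{ind} gives $I_k\ge N_k\log\rho-O(1)$.

\subsection{Upper bound}
The following lemma limits how many relations can be nearly satisfied in one subspace. It is proved in Appendix \ref{a2}.

\begin{lemma}\Label{Lgeo}
There is $c\in(0,1)$, independent of $\rho$, with the following property. Let $E\subset\C^M$ have dimension $d\le K$, and let $U_1,\ldots,U_N$ be subspaces of $E$ such that $\|\Pi_nx\|^2\le c\|x\|^2$ for $x\in U_n$. Then
\[
\sum_n\dim U_n\le\nu a_d+K^2 .
\]
\end{lemma}

An input may have many power levels, so we apply this lemma at every level. For $X\in\C^{T\times M}$, let $b_i$ be the eigenvalues of $B:=XX^*$, and let $\lambda_{n,i}$ be those of $A_n:=X\Pi_nX^*$.

\begin{lemma}\label{Ldet}
For $T\le K$ and every $X$,
\[
N\sum_i\log^+b_i-\sum_{n,i}\log^+\frac{\lambda_{n,i}}{c}\le(\nu a_T+K^2)\log^+\tr B .
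\]
\end{lemma}
\begin{proof}
For $\gamma\ge1$, put $d(\gamma):=|\{i:b_i>\gamma\}|$ and $d_n(\gamma):=|\{i:\lambda_{n,i}>c\gamma\}|$. Let $V$ be the spectral subspace of $B$ for $(\gamma,\infty)$. Let $V_n$ be its intersection with the spectral subspace of $A_n$ for $[0,c\gamma]$. Then $\dim V_n\ge d(\gamma)-d_n(\gamma)$. The map $X^*$ is injective on $V$, and every $v\in V_n$ satisfies
\[
\|\Pi_nX^*v\|^2=v^*A_nv\le c\gamma\|v\|^2\le c\|X^*v\|^2 .
\]
Lemma \ref{Lgeo} with $E=X^*V$ and $U_n=X^*V_n$ gives
\[
\sum_n\bigl(d(\gamma)-d_n(\gamma)\bigr)\le\nu a_T+K^2 .
\]
The left-hand side is nonpositive for $\gamma\ge\tr B$. Integrating over $[1,\infty)$ against $d\gamma/\gamma$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tray}]
Only the upper bound remains. Take any input with $\E\,\tr B\le T\rho$. Round the $T^2$ real parameters of the Hermitian matrix $B$ to the nearest integers, and call the resulting Hermitian matrix $\tilde B$. Its distance from $B$ in operator norm is at most $T$.

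An integer random variable $J$ has $H(J)\le\log(2e(1+\E|J|))$, and every entry of $B$ has modulus at most $\tr B$. Hence
\begin{equation}\label{HB}
H(\tilde B)\le T^2\log(2e(2+T\rho)).
\end{equation}
Since $R_n\le2I$, the covariance of $Y_n$ given $\tilde B$ is at most $I+2(\tilde B+TI)$, which in turn is at most $(1+4T)I+2B$. Given $X$, the vectors $Y_n$ are independent and Gaussian with covariances at least $I+A_n$. The Gaussian bound on differential entropy therefore yields
\[
I(X;Y|\tilde B)\le\E\Bigl[N\sum_i\log(1+4T+2b_i)-\sum_{n,i}\log(1+\lambda_{n,i})\Bigr].
\]
We have $\log(1+4T+2b)\le\log^+b+\log(3+4T)$ and $\log(1+\lambda)\ge\log^+(\lambda/c)+\log c$. So Lemma \ref{Ldet} and Jensen's inequality give
\begin{equation}\label{IB}
I(X;Y|\tilde B)\le(\nu a_T+K^2)\log(1+T\rho)+NT\log\frac{3+4T}{c}.
\end{equation}
Finally, $I(X;Y)\le H(\tilde B)+I(X;Y|\tilde B)$. Adding \eqref{HB} and \eqref{IB}, we obtain \eqref{rayb}.
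\end{proof}

\begin{corollary}\label{Cratio}
For $k\ge2$ and $T\ge1$, the infimum of $C_T/C_k$ over channels with $C_k>0$ equals $k\lfloor T/k\rfloor/T$. This holds for finite block interference channels, and also for the channels \eqref{ray} with arbitrary $\rho$.
\end{corollary}
\begin{proof}
The lower bound is \eqref{floor}. For the upper bound, take $a_j=\lfloor j/k\rfloor$ and $K=\max\{k,T\}$. In Theorem \ref{Tfin}, let $L\to\infty$. In Theorem \ref{Tray}, let first $\rho\to\infty$ and then $\nu\to\infty$.
\end{proof}

\begin{example}
Take $(a_1,a_2,a_3)=(0,1,1)$ and $\nu=37$. The channel has 37 receive antennas, and
\[
C_2\ge\tfrac{37}{2}\log\rho-O(1),\qquad C_3\le\tfrac{55}{3}\log\rho+O(1).
\]
So $C_3<C_2$ for all large $\rho$.
\end{example}

\begin{remark}
The channel in Theorem \ref{Tray} is the same for all $T$, but $M$ and $R_n$ depend on $\rho$. Thus the theorem compares capacities at a common finite signal-to-noise ratio. It is not a statement about the pre-log of one fixed channel.
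\end{remark}

\section{Reversible Markov case}\label{s6}
Throughout this section, $\cT$ is a fixed finite set of positive periods.

\subsection{A noise source tuned to one lag}
Fix $\tau\in\cT$ and $\varepsilon\in(0,1)$. The state of our noise source consists of a clock and a key, which evolve independently.

The \emph{clock} is $\omega\in\{0,1\}^m$, and each of its bits is resampled uniformly at rate $1$. The Hamming distance $d_H(\omega_0,\omega_s)$ is binomial with parameters $m$ and $f(s):=(1-e^{-s})/2$. Since $f$ is strictly increasing,
\[
\Delta:=\inf\{|f(jt)-f(\tau)|:t\in\cT,\ j=0,1,\ldots,\ jt\ne\tau\}>0 .
\]
We call $\omega$ and $\omega'$ \emph{linked} when $|d_H(\omega,\omega')/m-f(\tau)|<\Delta/2$. This relation is symmetric, and no value is linked to itself. By Hoeffding's inequality \cite{Hoe}, $\omega_0$ and $\omega_\tau$ are linked with probability at least $1-2e^{-m\Delta^2/2}$. At every other lag $jt$, the probability is at most $2e^{-m\Delta^2/2}$.

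The \emph{key} is a family of $D\times D$ matrices $G_{\omega,\omega'}$ over a prime field $\F_q$, indexed by all ordered pairs of clock values. It is subject only to
\[
G_{\omega',\omega}=G_{\omega,\omega'}^{\mathsf T}\quad\text{when $\omega$ and $\omega'$ are linked.}
\]
At the points of a Poisson process of rate $\kappa$, the whole key is resampled uniformly from this set. The pair of clock and key is an irreducible chain, reversible with respect to the uniform distribution.

At each use, the source draws a fresh uniform column vector $u\in\F_q^D$ and emits
\[
Z:=\bigl(\omega,\ u,\ (u^{\mathsf T}G_{\omega,\omega'})_{\omega'\in\{0,1\}^m}\bigr)\in\cZ:=\Z_2^m\times\F_q^D\times\F_q^{D2^m}.
\]
Two symbols with the same key and linked clocks $\omega,\omega'$ both determine $u^{\mathsf T}G_{\omega,\omega'}u'$, where $u,u'$ are their vectors. So they share one element of $\F_q$. The next lemma says that this is essentially all the dependence in the noise.

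For a finite set $A$ of times, let $Z_A$ be the symbols emitted at these times, and put
\[
\Red(A):=|A|\log|\cZ|-H(Z_A),\qquad n_\tau(A):=|\{s\in A:s+\tau\in A\}|.
\]

\begin{lemma}\label{Lred}
There are $\kappa$, $m$ and $D$ such that, for every sufficiently large prime $q$, every $t\in\cT$ and every finite $A\subset t\Z$,
\[
\bigl|\Red(A)-n_\tau(A)\log q\bigr|\le\varepsilon|A|\log q .
\]
\end{lemma}
The proof is given in Appendix \ref{a3}.

\subsection{Additive noise}
\begin{theorem}\label{Tadd}
Let $\tau\in\cT$ and $\varepsilon\in(0,1)$. For every sufficiently large prime $q$, there is a reversible Markov channel with additive noise such that
\[
\bigl|C(t)-\mathbf 1\{t\mid\tau\}\log q\bigr|\le\varepsilon\log q,\qquad t\in\cT .
\]
\end{theorem}
\begin{proof}
Use the above source as the noise. For $A=\{t,2t,\ldots,nt\}$, we have $I(X^n;Y^n)=H(Y^n)-H(Z_A)\le\Red(A)$, with equality for uniform inputs. Moreover, $n_\tau(A)/n\to\mathbf 1\{t\mid\tau\}$. Now apply Lemma \ref{Lred}.
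\end{proof}

Taking $\cT=\{t,\tau\}$ and recalling $C(t)=\log|\cZ|-h(t)$, we obtain the following.

\begin{corollary}\label{Cent}
The inequality $h(t)\le h(\tau)$ holds for all finite-alphabet hidden Markov processes with an irreducible reversible finite generator if and only if $t\mid\tau$. If $t\nmid\tau$, then $h(t)-h(\tau)$ can be arbitrarily large, and the ratio $C(t)/C(\tau)$ for the associated additive noise channel can be arbitrarily small.
\end{corollary}

\subsection{General channels}
\begin{theorem}\label{Tmar}
Let $a:\cT\to[0,\infty)$ satisfy $a(t)\ge a(\tau)$ whenever $t\mid\tau$, and let $\varepsilon>0$. For every sufficiently large $L$, there is a reversible Markov channel such that
\[
|C(t)-La(t)|\le\varepsilon L,\qquad t\in\cT .
\]
\end{theorem}
\begin{proof}
The case $a=0$ is trivial, so we may assume $\max a=1$ and $\varepsilon<1$. For each $\tau$ with $a(\tau)>0$, Bertrand's postulate gives a prime $q_\tau$ with
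\[
La(\tau)\le\log q_\tau\le La(\tau)+\log2 .
\]
For large $L$, Lemma \ref{Lred} with $\varepsilon/2$ in place of $\varepsilon$ provides a source $Z^\tau$ with values in a group $\cZ_\tau$. Run these sources independently. Their joint state is again irreducible and reversible. An input is a pair $(\tau,x)$ with $x\in\cZ_\tau$, and the output is $(\tau,x+Z^\tau)$.

If $a(t)>0$, using only the label $t$ gives $C(t)\ge(1-\varepsilon/2)La(t)$. This proves the lower bound.

For the upper bound, condition on the labels of $n$ inputs, whose entropy is at most $n\log|\cT|$. Let $A_\tau$ be the set of times with label $\tau$. The noise is independent of the inputs, so the conditional mutual information is at most
\[
\sum_\tau\Red_\tau(A_\tau)\le\sum_\tau|A_\tau|\Bigl(\mathbf 1\{t\mid\tau\}+\frac\varepsilon2\Bigr)\log q_\tau .
\]
Here $\Red_\tau$ refers to the source $Z^\tau$. Since $\sum_\tau|A_\tau|=n$ and $a(\tau)\le a(t)$ for $t\mid\tau$,
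\[
C(t)\le La(t)+\frac\varepsilon2(L+\log2)+\log(2|\cT|).
\]
This is at most $La(t)+\varepsilon L$ for large $L$.
\end{proof}

By Lemma \ref{Lint}, the assumption on $a$ is also necessary.

\section{Conclusion}\label{s7}
We have shown that a slower state need not give a larger capacity. In each of the three models, a longer memory guarantees at least the same capacity exactly when it is an integer multiple of the shorter one. Up to scaling and closure, the capacity profiles of finite block interference channels and of reversible Markov channels are precisely those allowed by interleaving. For spatially correlated Rayleigh fading, every such profile with $a_1=0$ occurs. Monotonicity survives for i.i.d.\ inputs in the block model, and for two-state chains in the Markov model.

Our constructions need large alphabets or many transmit antennas, and they leave two natural cases undecided. The first is the channel \eqref{ray} with $R_n=I$ at a general signal-to-noise ratio. Theorem \ref{Tray} shows that a proof of monotonicity there must use more than linearity, Gaussianity and independence of the receive antennas. The second is binary additive noise driven by a reversible chain with more than two states.

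\appendix
\section{Relation with existing results}\label{a1}
Example \ref{Ex1} shows that the monotonicity stated in the abstract of \cite{MS} cannot hold for every block interference channel and every pair of lengths. It does hold along multiples, and Proposition \ref{Piid} gives it whenever i.i.d.\ inputs are optimal. That proposition is a routine use of the chain rule, and we do not claim it as new. Our results do not affect the convergence of $C_T$ to the capacity with state information at the receiver.

The Gilbert--Elliott channel of \cite{MB} has additive noise and a two-state chain, which is automatically reversible. Proposition \ref{Ptwo} extends its monotonicity, for nonnegative memory, to arbitrary component channels. Theorem \ref{Tadd} shows that the extension to arbitrary reversible chains fails, even with additive noise. The comparison of Markov channels by inserting random restarts, as in the proof of Proposition \ref{Ptwo}, is close to the ordering of Eckford, Kschischang and Pasupathy \cite{EKP}.

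Yang, Durisi, Koch and Polyanskiy \cite{YDKP} showed that the maximal rate over Rayleigh block fading, at a fixed code length and error probability, is not monotone in the coherence time. That effect comes from the loss of diversity in a code of fixed length. Ours concerns the capacity itself.

Two ingredients come from cryptography. The state in Section \ref{s4} is the additive form of secret sharing \cite{Sha,KGH}. The shared value $u^{\mathsf T}Gu'$ in Section \ref{s6} is the device of Blom's key distribution scheme \cite{Blom}.

\section{Proof of Lemma \ref{Lgeo}}\label{a2}
We first treat the exact case $U_n\subset E\cap F_n$. Let $P_k$ be the orthogonal projection onto $H_k$, and define
\[
H_{\le k}:=H_2\oplus\cdots\oplus H_k,\qquad E_k:=P_k(E\cap H_{\le k}),\qquad d_k:=\dim E_k .
\]
Then $\sum_kd_k=d$. In the same way, $\dim U_n=\sum_k\dim P_k(U_n\cap H_{\le k})$. The $k$-th space in this sum lies in $E_k\cap F_{k,n}$. Hence
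\[
\sum_n\dim U_n\le\sum_k\sum_{n\le N_k}\dim(E_k\cap F_{k,n}).
\]
By \eqref{van}, the sum of any $k$ of the spaces $F_{k,n}$ is direct. So at most $k-1$ indices $n$ satisfy $\dim(E_k\cap F_{k,n})>\lfloor d_k/k\rfloor$. Using superadditivity, we get
\begin{equation}\label{exact}
\sum_n\dim U_n\le\sum_k\bigl(N_k\lfloor d_k/k\rfloor+(k-1)d_k\bigr)\le\nu a_d+K^2 .
\end{equation}
This argument is valid in any Hilbert space with subspaces $H_k$ and $F_{k,n}$ having the stated properties.

Now suppose that the lemma fails. For each $j\ge2$, choose a counterexample with $c=1/j$ and some value $\rho_j$. Passing to a subsequence, we may assume that $d$ and all $\dim U_n$ are constant.

Form the Hilbert space ultraproduct of the transmit spaces along a free ultrafilter \cite{Hei}. Its elements are bounded sequences modulo those whose norms tend to zero along the ultrafilter, and its inner product is the limit of the inner products. The operators $P_k$ and $\Pi_n$ induce orthogonal projections with $\sum_kP_k=I$ and $P_k\Pi_n=\Pi_nP_k$. Let $H_k$ and $F_{k,n}$ be the ranges of $P_k$ and $P_k(I-\Pi_n)$ in the ultraproduct. Then $F_{k,n}=\{0\}$ for $n>N_k$. Each element of $F_{k,n}$ is represented by a sequence from the original spaces $F_{k,n}$, so \eqref{van} persists with the same $\sigma$.

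Orthonormal bases pass to orthonormal bases, so the induced spaces $E$ and $U_n$ keep their dimensions. Since $c\to0$, we have $U_n\subset E\cap\ker\Pi_n$. This contradicts \eqref{exact}. \qed

\section{Proof of Lemma \ref{Lred}}\label{a3}
Let $p(s)$ be the probability that the clocks at times $0$ and $s$ are linked and that the key is not resampled in between. It is $e^{-\kappa s}$ times the probability of the first event. Choose $\kappa>0$ with $e^{-\kappa\tau}\ge1-\varepsilon/6$. By the Hoeffding bounds in Section \ref{s6}, we can then choose $m$ so that
\begin{equation}\label{pp}
p(\tau)\ge1-\frac\varepsilon3,\qquad\sum_{j\ge1,\ jt\ne\tau}p(jt)\le\frac\varepsilon3\quad(t\in\cT).
\end{equation}

Fix $t\in\cT$ and $A\subset t\Z$. The resampling times of the key divide $A$ into \emph{epochs}. Let $\Lambda$ be the number of pairs of times in $A$ that lie in the same epoch and have linked clocks. Then $\E\Lambda=\sum_{s<s'}p(s'-s)$, where $s,s'\in A$. So \eqref{pp} gives
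\begin{equation}\label{e1}
|\E\Lambda-n_\tau(A)|\le\frac\varepsilon3|A| .
\end{equation}

Write $Z_A=(\omega_A,u_A,V)$, where $V$ collects the third components. Let $\Omega$ consist of $\omega_A$, $u_A$ and the division into epochs. Given $\Omega$, the vector $V$ is a linear function of independent uniform keys, one for each epoch. Hence it is uniform on a subspace of $\F_q^{D2^m|A|}$. Let $\xi$ be the codimension of this subspace. We have
\[
H(Z_A)=H(\omega_A)+|A|D\log q+H(V|\omega_A,u_A).
\]
Here $0\le H(\omega_A)\le|A|m\log2$. The division into epochs is described by fewer than $|A|$ bits, so $0\le H(V|\omega_A,u_A)-H(V|\Omega)\le|A|\log2$. Therefore
\begin{equation}\label{e2}
|\Red(A)-\E\xi\,\log q|\le|A|m\log2 .
\end{equation}

Both $\xi$ and $\Lambda$ are sums over epochs. Call an epoch \emph{good} when its vectors $u$ are linearly independent. We claim that a good epoch contributes equally to the two sums.

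For an unlinked ordered pair $(\omega,\omega')$, the matrix $G_{\omega,\omega'}$ is uniform and independent of the rest of the key. Its observed rows $u^{\mathsf T}G_{\omega,\omega'}$ are independent and uniform, so it contributes nothing to $\xi$. For a linked pair, suppose that $\omega$ occurs $\alpha$ times in the epoch and $\omega'$ occurs $\beta$ times. After invertible changes of basis on both sides, the observations of $G_{\omega,\omega'}$ and its transpose are the first $\alpha$ rows and the first $\beta$ columns of one uniform matrix. They contain $D(\alpha+\beta)-\alpha\beta$ distinct entries. So the contribution to $\xi$ is $\alpha\beta$, which is also the contribution to $\Lambda$. This proves the claim.

An epoch with $\ell$ times contributes at most $D2^m\ell$ to $\xi$ and at most $\ell^2$ to $\Lambda$. By a union bound over linear relations, it fails to be good with conditional probability at most $\min\{1,q^{\ell-D}\}\le\min\{1,2^{\ell-D}\}$. The size of the epoch containing $s\in A$ is at most the number $\ell^*$ of points of $t\Z$ in the resampling interval containing $s$. The law of $\ell^*$ does not depend on $s$ or $A$, and $\Pr\{\ell^*\ge2j\}\le2e^{-\kappa tj}$. Thus
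\[
\E|\xi-\Lambda|\le|A|\,\E\bigl[(D2^m+\ell^*)\min\{1,2^{\ell^*-D}\}\bigr].
\]
Splitting at $\ell^*=D/2$ shows that the last expectation tends to zero as $D\to\infty$. It does not involve $q$, so we can fix $D$ such that
\begin{equation}\label{e3}
\E|\xi-\Lambda|\le\frac\varepsilon3|A|
\end{equation}
for all $t\in\cT$. When $m\log2\le(\varepsilon/3)\log q$, the bounds \eqref{e1}, \eqref{e2} and \eqref{e3} prove the lemma. \qed

\end{document}
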